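\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\uL}{\underline{L}}
\newcommand{\Nd}{N_{\tt d}}
\newcommand{\Ns}{N_{\tt s}}

\begin{document}

\title[Local boundedness for nonlocal kinetic equations]
{A short proof of local boundedness for\\ kinetic equations with nonlocal diffusion}
\author{Claude}
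\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the local $L^2$-$L^\infty$ estimate of
Anceschi, Palatucci and Piccinini for kinetic equations with rough nonlocal diffusion.
It covers the whole optimal range of summability of the tail, and unbounded source terms.
The ingredients are the energy inequality, one Gaussian test function, and a linear
iteration on shrinking cylinders, in which the critical exponents come from H\"older's
inequality alone. We also obtain brief proofs of the optimality of the range and of the
strong Harnack inequality with tail.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper contains a new proof of the local boundedness estimate for nonlocal kinetic
equations due to Anceschi, Palatucci and Piccinini~\cite{APP}. We reach the full range of
exponents without using any sharp functional inequality. We also reprove the two companion
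results of~\cite{APP}: the optimality of that range, and a strong Harnack inequality.

The equations in question serve as linear models for the Boltzmann equation without cutoff;
see~\cite{IS20}. They read
\begin{equation}\label{eq}
Yf=\mathcal{L}_vf+h\quad\text{in }\Omega,\qquad Y:=\partial_t+v\cdot\nabla_x,
\end{equation}
where $\Omega=U\times\Omega_v$, the sets $U\subset\R^{1+n}$ and $\Omega_v\subset\R^n$ are
open, and
\[
\mathcal{L}_vf(t,x,v):={\rm p.v.}\int_{\R^n}\big(f(t,x,w)-f(t,x,v)\big)K(t,x,v,w)\dd w .
\]
Throughout, $s\in(0,1)$, $\Lambda\ge1$, and $K$ is a measurable kernel with
\begin{equation}\label{kernel}
\Lambda^{-1}|v-w|^{-n-2s}\le K(t,x,v,w)=K(t,x,w,v)\le\Lambda|v-w|^{-n-2s}.
\end{equation}

\subsection{A brief account of the known theory}
For kinetic equations with rough second order diffusion, local boundedness goes back
to~\cite{PP04} and the Harnack inequality to~\cite{GIMV19}. For nonlocal elliptic and
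parabolic equations, local bounds contain a tail term, which records the distant values of
the solution; see~\cite{DKP16,KW23}. For~\eqref{eq}, Imbert and Silvestre~\cite{IS20}
proved the weak Harnack inequality, while Ka{\ss}mann and Weidner~\cite{KW24} showed that
the strong one is false in its classical form. The summability of the tail that is needed
for a local bound was then determined in~\cite{APP}.

The proof in~\cite{APP} is a De Giorgi iteration on cylinders of fixed size. The critical
exponents are produced there by sharp gains of integrability, in several norms at once.
This requires mixed-norm estimates for the fractional Kolmogorov semigroup, derived from the
kernel bounds of~\cite{HZ} and the Hardy--Littlewood--Sobolev inequality, and it leads to
two coupled nonlinear recurrences. We know of no other proof in the full range. Among
related works, \cite{Loh} obtains estimates without tail under global assumptions in
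velocity, \cite{Nie} derives the critical gain of integrability from kinetic trajectories,
and \cite{AN} proves sharp upper bounds for the fundamental solution of~\eqref{eq}. None of
these results is used below.

\subsection{Main results}
For $z_0=(t_0,x_0,v_0)$ and $r>0$ set
\begin{gather*}
U_r(z_0):=\big\{(t,x):\ -r^{2s}<t-t_0\le0,\ \ |x-x_0-(t-t_0)v_0|<r^{1+2s}\big\},\\
Q_r(z_0):=U_r(z_0)\times B_r(v_0),\qquad D_r(z_0):=B_{r^{1+2s}}(x_0)\times B_r(v_0).
\end{gather*}
Thus $D_r(z_0)$ is the top face of the slanted cylinder $Q_r(z_0)$. The centre is omitted
when it is the origin. We have $|U_r(z_0)|=r^{\Nd}|U_1|$ and $|Q_r(z_0)|=r^{\Ns}|Q_1|$, where
\[
\Nd:=n(1+2s)+2s,\qquad \Ns:=n(2+2s)+2s .
\]
The tail of $f$ is the function of $(t,x)$ given by
\[
\tail(f;B_r(v_0)):=r^{2s}\int_{\R^n\setminus B_r(v_0)}\frac{|f(t,x,w)|}{|w-v_0|^{n+2s}}\dd w,
\]
and $\|g\|_{\uL^p(E)}:=|E|^{-1/p}\|g\|_{L^p(E)}$ denotes the averaged norm. Weak
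subsolutions are those of~\cite{APP}; see Definition~\ref{def:weak}. Our main purpose is to
prove the following statement, which is~\cite[Theorem~1.1]{APP}.

\begin{theorem}\label{thm:bdd}
Let $p>\Nd/(2s)$ and $q>\Ns/(2s)$. Let $f$ be a weak subsolution to~\eqref{eq} with
$h\in L^q_{\rm loc}(\Omega)$, let $Q_r(z_0)\Subset\Omega$, and suppose that
$\tail(f_+;B_{r/2}(v_0))\in L^p(U_r(z_0))$. Then, for every $\delta\in(0,1]$,
\begin{equation}\label{main}
\esssup_{Q_{r/2}(z_0)}f\le\frac{c}{\delta^\beta}\|f_+\|_{\uL^2(Q_r(z_0))}
+c\,r^{2s}\|h_+\|_{\uL^q(Q_r(z_0))}
+\delta\,\|\tail(f_+;B_{r/2}(v_0))\|_{\uL^p(U_r(z_0))},
\end{equation}
where $c\equiv c(n,s,\Lambda,p,q)$ and $\beta=\Ns/(4s-2\Nd/p)$.
\end{theorem}

The formulation is slightly more precise than in~\cite{APP}, since $c$ does not depend on
$|v_0|$ and $\beta$ is explicit.

In our proof the cylinders shrink to points. On a cylinder of radius $r$, H\"older's
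inequality shows that the rescaled source and the distant part of the tail have $L^2$-size
$r^{2s-\Ns/q}$ and $r^{2s-\Nd/p}$. The assumptions on $p$ and $q$ say that these numbers are
summable along a geometric sequence of radii, and they play no other role. All the analysis
can therefore be done in $L^2$, at a single scale, and with crude exponents. What we need is
Proposition~\ref{prop:step}: if a subsolution and its data have size $M$ in $L^2$, then its
part above a large multiple of $M$ is as small as we please on the top face of a smaller
cylinder.

There is one obstacle to this scheme. The tail of a small cylinder $U_r(z_0)\times B_r(v_0)$
involves $f$ on the sets $U_r(z_0)\times B_r(w)$ with $w$ far from $v_0$. These sets are not
kinetic cylinders, because they are slanted along $v_0$ and not along $w$. Each of their time
sections, however, is the top face of a kinetic cylinder. So we run the iteration at all
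centres simultaneously. It then closes as the linear recurrence~\eqref{rec}.

The idea of raising the level by a multiple of the current excess while the radius shrinks is
due to Kilpel\"ainen and Mal\'y~\cite{KM94}. See~\cite{BM20} for a version in De Giorgi's
setting, and~\cite{KMS15,NNSW,KLN} for potential estimates for nonlocal and for kinetic
equations. The use of a constant coefficient Kolmogorov kernel for rough subsolutions comes
from~\cite{PP04,IS20}. Stopping the kernel at a small time, as we do in
Lemma~\ref{lem:gauss}, is a device in the spirit of Nash~\cite{Nas58};
compare~\cite{HLW,DMNZ} in the kinetic setting. The energy estimates are the usual ones, as
in~\cite{DKP16,IS20}.

\smallskip
The next result, \cite[Theorem~1.2]{APP}, shows that the range of $p$ cannot be enlarged.

\begin{theorem}\label{thm:sharp}
There are smooth, globally nonnegative weak solutions $f_m$ to $Yf+(-\Delta_v)^sf=0$ in
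$(-2,1/2)\times B_2\times B_2$ such that, for all $1\le p\le\Nd/(2s)$, the functions
$\tail(f_m;B_{1/2})$ belong to $L^p(U_1)$ and
\[
\frac{f_m(0)}{\|f_m\|_{\uL^2(Q_1)}+\|\tail(f_m;B_{1/2})\|_{\uL^p(U_1)}}\longrightarrow\infty
\qquad\text{as }m\to\infty .
\]
\end{theorem}

As in~\cite{KW24,APP}, the solutions are generated by data placed at large velocities. We
use the fundamental solution of the whole space in place of the Dirichlet one, and we select
the data by duality.

Lastly, we recover~\cite[Theorem~1.3]{APP}. As in that paper, the passage from the local
bound to this statement relies on the weak Harnack inequality of~\cite{IS20}.

\begin{theorem}\label{thm:harnack}
There are $\bar R>1$ and $r_0\in(0,1/2)$, depending only on $n$ and $s$, with the following
property. Let $p>\Nd/(2s)$, and let $f$ be a globally nonnegative weak solution
to~\eqref{eq} with $h=0$ in $(-2,0)\times B_{\bar R^{1+2s}}\times B_{\bar R}$. Then, with
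$z_-:=(-1+(2r_0)^{2s},0,0)$ and $c\equiv c(n,s,\Lambda,p)$,
\[
\esssup_{Q_{r_0}(z_-)}f\le c\essinf_{Q_{r_0}}f+c\,\|\tail(f;B_{r_0})\|_{\uL^p(U_{2r_0}(z_-))}.
\]
\end{theorem}

\subsection*{Outline of the paper}
Section~\ref{sec:prel} contains the weak formulation and the lemma on the Gaussian kernel.
Theorem~\ref{thm:bdd} is proved in Section~\ref{sec:bdd}. These two sections use only
textbook facts. Theorems~\ref{thm:harnack} and~\ref{thm:sharp} are proved in
Sections~\ref{sec:harnack} and~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and weak formulation}
Unless otherwise stated, $c$ denotes a positive constant that depends only on $n$, $s$,
$\Lambda$ and may change from line to line. Integrals written without differentials are
taken in all the variables of the integrand. We let
\[
X^\nu:=L^2\big((-\infty,0)\times\R^n;H^\nu(\R^n)\big),
\]
where the Sobolev regularity is in $v$, and we use freely that the Fourier and Gagliardo
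norms of $H^s$ are equivalent. The brackets $\langle\cdot,\cdot\rangle$ denote the duality
between $H^{-s}(\R^n)$ and $H^s(\R^n)$. For fixed $(t,x)$ we write
\[
\Ec(f,\varphi):=\frac12\iint_{\R^n\times\R^n}\big(f(v)-f(w)\big)\big(\varphi(v)-\varphi(w)\big)
K(v,w)\dd v\dd w .
\]
Observe that
\begin{equation}\label{disjoint}
\Ec(f,\varphi)=-\iint f(w)\varphi(v)K(v,w)\dd v\dd w\qquad\text{if }f\varphi=0 .
\end{equation}
Let $L^1_{2s}:=L^1(\R^n;(1+|v|)^{-n-2s}\dd v)$, and let $\Wc(\Omega)$ be the space of all
\[
f\in L^2_{\rm loc}(U;H^s_{\rm loc}(\Omega_v))\cap L^1_{\rm loc}(U;L^1_{2s})
\quad\text{with}\quad Yf\in L^2_{\rm loc}(U;H^{-s}(\R^n)).
\]

\begin{defn}\label{def:weak}
A function $f\in\Wc(\Omega)$ is a weak subsolution to~\eqref{eq} if
\[
\int_U\big(\langle Yf,\varphi\rangle+\Ec(f,\varphi)\big)\dd x\dd t\le\int_\Omega h\varphi
\]
for every bounded nonnegative $\varphi\in L^2(U;H^s(\R^n))$ with compact support in $\Omega$.
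Supersolutions satisfy the opposite inequality, and solutions satisfy both.
\end{defn}

If $f$ is a subsolution, so is $f-k$ for every constant $k$. So is
\begin{equation}\label{scaling}
\tilde f(t,x,v):=f\big(t_0+r^{2s}t,\ x_0+r^{1+2s}x+r^{2s}tv_0,\ v_0+rv\big),
\end{equation}
where the source and the kernel are composed with the same change of variables and
multiplied by $r^{2s}$ and $r^{n+2s}$, respectively. Condition~\eqref{kernel} is preserved.
The sets $Q_\rho$, $U_\rho$, $D_\rho$ correspond to $Q_{r\rho}(z_0)$, $U_{r\rho}(z_0)$,
$D_{r\rho}(z_0)$, and $\tail(\tilde f;B_\rho)$ corresponds to $\tail(f;B_{r\rho}(v_0))$.

The following chain rule is well known; see for instance~\cite{AN}. We include the proof.

\begin{lemma}\label{lem:chain}
Let $f\in\Wc(\Omega)$. The time sections of $f$ can be defined for every $t$ in such a way
that $\phi f\in C(\R;L^2(\R^{2n}))$ for all $\phi\in C_c^\infty(\Omega)$. If
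$\Psi\in C^1(\R)$ has a bounded Lipschitz derivative, then for all such $\phi$ and all $t_1$
\[
\int_{t<t_1}\langle Yf,\Psi'(f)\phi\rangle=\int_{t=t_1}\Psi(f)\phi-\int_{t<t_1}\Psi(f)Y\phi .
\]
\end{lemma}

\begin{proof}
After multiplying $f$ by a smooth cut-off, we may assume that it has compact support, with
$f\in L^2_{t,x}H^s_v$ and $Yf\in L^2_{t,x}H^{-s}_v$. Let $f_\eps$ be a mollification of $f$
in $(t,x)$ only. This operation commutes with $Y$, so $f_\eps\to f$ and $Yf_\eps\to Yf$ in
these two spaces. For $g=f_\eps-f_{\eps'}$ we have
$\|g(t_1)\|_{L^2}^2=2\int_{t<t_1}\langle Yg,g\rangle$, so $f_\eps$ converges in
$C(\R;L^2)$. The identity holds for $f_\eps$ by the classical chain rule. It passes to the
limit because $\Psi'(f_\eps)\phi$ is bounded in $L^2_{t,x}H^s_v$, and hence converges weakly
there to $\Psi'(f)\phi$.
\end{proof}

\subsection{The Gaussian kernel}
The next lemma is the only place where hypoellipticity enters. Its exponents are irrelevant,
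so we can use the classical Kolmogorov kernel whatever the value of $s$.

\begin{lemma}\label{lem:gauss}
Let $g$ be a function on $\{t<0\}\subset\R^{1+2n}$ with bounded support. Suppose that
\[
\sup_{t<0}\|g(t)\|_{L^2}+\|g\|_{X^s}\le M
\qquad\text{and}\qquad
-\int_{t<0}g\,Y\varphi\le M\|\varphi\|_{X^s}
\]
for all nonnegative Schwartz functions $\varphi$. Then, for every $\tau\in(0,1]$,
\[
\|(g-c\,\tau^{-n}M)_+\|_{L^2(\{t<0\})}\le c\,\tau^{s/2}M .
\]
\end{lemma}

\begin{proof}
For $\sigma\in(0,1]$ and a Schwartz function $\chi(x,v)$, define $S_\sigma\chi$ in Fourier
variables by
\[
\widehat{S_\sigma\chi}(\xi,\eta):=e^{-\Phi_\sigma(\xi,\eta)}\,\widehat\chi(\xi,\eta-\sigma\xi),
\qquad
\Phi_\sigma:=\int_0^\sigma|\eta-\ell\xi|^2\dd\ell
=\sigma\Big|\eta-\frac{\sigma\xi}2\Big|^2+\frac{\sigma^3}{12}|\xi|^2 .
\]
Since $(\partial_\sigma+\xi\cdot\nabla_\eta)\Phi_\sigma=|\eta|^2$, we have
$\partial_\sigma S_\sigma\chi=(v\cdot\nabla_x+\Delta_v)S_\sigma\chi$. Moreover $S_\sigma\chi$
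is the convolution of $\chi(x+\sigma v,v)$ with a Gaussian, so $S_\sigma$ preserves
positivity. As $\|e^{-\Phi_\sigma}\|_{L^2}=c\,\sigma^{-n}$ and
$\Phi_\sigma\ge\sigma|\eta|^2/4$, Plancherel's theorem gives
\begin{equation}\label{semigroup}
\|S_\sigma\chi\|_{L^2}\le c\,\sigma^{-n}\|\chi\|_{L^1},
\qquad
\|S_\sigma\chi\|_{L^2_xH^{2-s}_v}\le c\,\sigma^{-1+s/2}\|\chi\|_{L^2}.
\end{equation}

Now let $0\le\chi\in C_c^\infty(\{t<0\})$ and put
$\varphi(t):=\int_0^\tau S_\sigma[\chi(t+\sigma)]\dd\sigma$. This is a nonnegative Schwartz
function. By the fundamental theorem of calculus in $\sigma$, and by~\eqref{semigroup},
\[
\chi(t)=S_\tau[\chi(t+\tau)]-Y\varphi(t)-\Delta_v\varphi(t),
\qquad
\|\varphi\|_{X^{2-s}}\le c\,\tau^{s/2}\|\chi\|_{L^2}.
\]
We multiply the identity by $g$ and integrate. Using the hypotheses, \eqref{semigroup} and
$s\le 2-s$, we get
\[
\int g\chi\le c\,\tau^{-n}M\|\chi\|_{L^1}+M\|\varphi\|_{X^s}+c\,\|g\|_{X^s}\|\varphi\|_{X^{2-s}}
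\le c\,\tau^{-n}M\int\chi+c\,\tau^{s/2}M\|\chi\|_{L^2}.
\]
It remains to let $\chi\to(g-c\,\tau^{-n}M)_+$ in $L^1\cap L^2$.
\end{proof}

\section{The local bound}\label{sec:bdd}

We measure a subsolution and its data on a cylinder by the quantity
\[
\Mc(f;z_0,r):=\|f_+\|_{\uL^2(Q_r(z_0))}+r^{2s}\|h_+\|_{\uL^2(Q_r(z_0))}
+\|\tail(f_+;B_r(v_0))\|_{\uL^2(U_r(z_0))},
\]
which is invariant under~\eqref{scaling}. Note that, for $\rho\le1$,
\begin{equation}\label{smalltail}
\tail(f_+;B_\rho)\le\tail(f_+;B_1)+c\,\rho^{-n/2}\|f_+\|_{L^2(B_1)} .
\end{equation}
We say that a smooth function \emph{lives on $Q_\rho$} if it vanishes on
$\{t\le0\}\setminus Q_\rho$. Its values for $t>0$ will never matter, so we may take it in
$C_c^\infty(\Omega)$ whenever $Q_\rho\Subset\Omega$.

\subsection{Energy estimates}
Fix a smooth function $0\le\zeta\le1$ that lives on $Q_{3/4}$ and equals one on $Q_{1/2}$.

\begin{lemma}\label{lem:energy}
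Let $f$ be a weak subsolution to~\eqref{eq} in $\Omega\Supset Q_1$, with
$\Mc(f;0,1)\le M<\infty$, and let $u:=f_+$. Then
\begin{equation}\label{cacc}
\sup_{t\le0}\|(\zeta u)(t)\|_{L^2}^2+\|\zeta u\|_{X^s}^2\le c\,M\|u\|_{L^2(Q_1)},
\end{equation}
and, for every smooth $\phi\ge0$ that lives on $Q_{1/4}$,
\begin{equation}\label{kato}
-\int_{t<0}u\,Y\phi\le c\,M\|\phi\|_{X^s}.
\end{equation}
\end{lemma}

\begin{proof}
For $N>0$ let $\psi_N(a):=\min\{a_+,N\}$ and $\Psi_N(a):=\int_0^a\psi_N$. Let $\phi\ge0$ live
on $Q_{3/4}$ and let $t_1\le0$. We test the equation with
$\mathbf 1_{\{t<t_1\}}\psi_N(f)\phi$. Since $\Ec(f_-,\psi_N(f)\phi)\le0$
by~\eqref{disjoint}, Lemma~\ref{lem:chain} gives
\begin{equation}\label{tested}
\int_{t=t_1}\Psi_N(u)\phi+\int_{t<t_1}\Ec(u,\psi_N(u)\phi)
\le\int_{t<t_1}\big(\Psi_N(u)Y\phi+h_+\psi_N(u)\phi\big).
\end{equation}
The two estimates correspond to the limits $N\to\infty$ and $N\to0$.

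Take first $\phi=\zeta^2$ and let $N\to\infty$. The term with $\Ec$ converges, because
$\psi_N(u)\zeta^2\rightharpoonup u\zeta^2$ in $X^s$ and
$|\Ec(u,\varphi)|\le c(\|u\|_{H^s(B_1)}+\tail(u;B_1))\|\varphi\|_{H^s}$ whenever $\varphi$
vanishes outside $B_{3/4}$. We obtain
\[
\frac12\int_{t=t_1}(\zeta u)^2+\int_{t<t_1}\Ec(u,\zeta^2u)\le c\,M\|u\|_{L^2(Q_1)} .
\]
Expanding the products shows that
\[
\Ec(u,\zeta^2u)=\Ec(\zeta u,\zeta u)
-\frac12\iint u(v)u(w)\big(\zeta(v)-\zeta(w)\big)^2K\dd v\dd w .
\]
In the last integral, $B_1\times B_1$ contributes at most $c\|u\|^2_{L^2(B_1)}$, as $\zeta$
is Lipschitz and $2u(v)u(w)\le u(v)^2+u(w)^2$. Elsewhere the integrand vanishes unless one
variable is in $B_{3/4}$ and the other is outside $B_1$, which contributes at most
$c\tail(u;B_1)\|u\|_{L^2(B_1)}$. Integrating over $U_1$ and using the lower bound
in~\eqref{kernel}, we arrive at~\eqref{cacc}.

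Next, let $\phi$ live on $Q_{1/4}$ and let $t_1=0$. By convexity,
$\psi_N(a)(a-b)\ge\Psi_N(a)-\Psi_N(b)\ge\psi_N(b)(a-b)$, and therefore
$\Ec(u,\psi_N(u)\phi)\ge\Ec(\Psi_N(u),\phi)$. We insert this in~\eqref{tested}, drop the
first term, divide by $N$ and let $N\to0$. The functions $\Psi_N/N$ are $1$-Lipschitz and
tend to $a\mapsto a_+$, so dominated convergence yields
\[
-\int_{t<0}u\,Y\phi\le\int_{t<0}h_+\phi-\int_{t<0}\Ec(u,\phi).
\]
Writing $u=\zeta u+(1-\zeta)u$ and applying~\eqref{disjoint} to the second piece, we find
\[
-\Ec(u,\phi)\le c\,\big(\|\zeta u\|_{H^s}+\tail(u;B_{1/2})\big)\|\phi\|_{H^s}.
\]
Now~\eqref{kato} follows from~\eqref{cacc} and~\eqref{smalltail}.
\end{proof}

\subsection{Raising the level}

\begin{prop}\label{prop:step}
For all $\mu\in(0,1/16]$ and $\theta>0$ there is
$\lambda\equiv\lambda(n,s,\Lambda,\mu,\theta)>0$ with the following property. If $f$ is a
weak subsolution to~\eqref{eq} in $\Omega\Supset Q_r(z_0)$ and $\Mc(f;z_0,r)\le M<\infty$,
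then
\[
\|(f(t_0)-\lambda M)_+\|_{\uL^2(D_{\mu r}(z_0))}\le\theta M .
\]
\end{prop}

\begin{proof}
By~\eqref{scaling} we may assume $z_0=0$ and $r=1$. Fix a smooth $0\le\zeta_1\le1$ that lives
on $Q_{1/4}$ and equals one on $Q_{1/8}$. Let $u:=f_+$ and $g:=\zeta_1u=\zeta_1\zeta u$ for
$t<0$. For every Schwartz function $\varphi\ge0$, \eqref{kato} gives
\[
-\int_{t<0}g\,Y\varphi=-\int_{t<0}u\,Y(\zeta_1\varphi)+\int_{t<0}u\varphi\,Y\zeta_1
\le c\,M\|\varphi\|_{X^s}.
\]
In view of~\eqref{cacc}, Lemma~\ref{lem:gauss} applies to $g$ with $cM$ in place of $M$.
Thus, for $\tau\in(0,1]$ and $k:=c\,\tau^{-n}M$,
\[
\|(f-k)_+\|_{L^2(Q_{1/8})}\le c\,\tau^{s/2}M .
\]
Also $\Mc(f-k;0,1/8)\le cM$, by~\eqref{smalltail}. Hence~\eqref{cacc}, rescaled to $Q_{1/8}$
and applied to $f-k$, gives
\[
\|(f(0)-k)_+\|^2_{L^2(D_{1/16})}\le c\,\tau^{s/2}M^2 .
\]
We choose $\tau$ so small that $c\,\tau^{s/2}\le\theta^2|D_\mu|$.
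\end{proof}

\subsection{Proof of the $L^2$-$L^\infty$ estimate}
Let $p$ and $q$ be as in Theorem~\ref{thm:bdd}. Both are larger than $2$, and
\[
\alpha:=2s-\Nd/p>0,\qquad\alpha':=2s-\Ns/q>0 .
\]
We prove the estimate for an arbitrary pair of radii, which costs nothing and will be useful
in Section~\ref{sec:harnack}.

\begin{prop}\label{prop:iter}
Let $f$ be a weak subsolution to~\eqref{eq} in $\Omega\Supset Q_1$, and suppose that
$H:=\|h_+\|_{\uL^q(Q_1)}$ and $T:=\|\tail(f_+;B_{1/2})\|_{\uL^p(U_1)}$ are finite. Let
$1/2\le\rho<R\le1$, $d:=R-\rho$ and $0<\eps\le(sd/32)^{1/s}$. Then, with
$C\equiv C(n,s,\Lambda,p,q)$,
\begin{equation}\label{general}
\esssup_{Q_\rho}f\le C\big(\eps^{-\Ns/2}\|f_+\|_{L^2(Q_R)}+\eps^{\alpha'}H
+d^{-n-2s}\eps^\alpha T\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $\mu\in(0,1/16]$ so small that $\mu^s$, $\mu^{\alpha'}$ and $2^{n+2s}\mu^\alpha$ are at
most $1/2$. For $j\ge0$ set
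\[
r_j:=\mu^j\eps,\qquad\rho_j:=\rho+2^{-j-1}d,\qquad
E_j:=r_j^{\alpha'}H+(2^j/d)^{n+2s}r_j^\alpha T ,
\]
so that $E_j\le2^{-j}E_0$. With $d_j:=\rho_j-\rho_{j+1}=2^{-j-2}d$ we have
$r_j^s\le sd_j/8$. Consequently
\[
r_j\le d_j,\qquad r_j^{2s}\le sd_j\le\rho_j^{2s}-\rho_{j+1}^{2s},\qquad
r_j^{1+2s}+r_j^{2s}\le d_j/4\le\rho_j^{1+2s}-\rho_{j+1}^{1+2s},
\]
and these three inequalities imply
\begin{equation}\label{incl}
Q_{r_j}(z_0)\subset Q_{\rho_j}\qquad\text{for all }z_0\in Q_{\rho_{j+1}} .
\end{equation}
We shall choose levels $0=k_0\le k_1\le\dots$ inductively. Given $k_j$, let
\[
A_j:=\sup\Big\{\|(f-k_j)_+\|_{\uL^2(U_{r_j}(z_0)\times B_{r_j}(w))}:\
z_0\in Q_{\rho_{j+1}},\ w\in B_{\rho_j}\Big\}.
\]
All the sets in this supremum lie in $Q_R$. So $A_j$ is finite, and
$A_0\le c\,\eps^{-\Ns/2}\|f_+\|_{L^2(Q_R)}$.

\medskip
{\it Step 1 - The data on a small cylinder.} We claim that, for some $c_1\equiv c_1(n,s)$,
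\begin{equation}\label{data}
\Mc(f-k_j;z_0,r_j)\le c_1(A_j+E_j)\qquad\text{for all }z_0\in Q_{\rho_{j+1}} .
\end{equation}
Write $u:=(f-k_j)_+$ and $r:=r_j$. The first term of $\Mc$ is at most $A_j$. By H\"older's
inequality and~\eqref{incl}, the second is at most $r^{2s}r^{-\Ns/q}H\le E_j$. We split the
tail at $|w|=\rho_j$.

If $|w|\ge\rho_j$, then $|w-v_0|\ge d_j|w|$. As $u\le f_+$ and $\rho_j\ge1/2$, these
velocities contribute at most $c\,r^{2s}d_j^{-n-2s}\tail(f_+;B_{1/2})$. By H\"older's
inequality, the $\uL^2(U_r(z_0))$-norm of this function is at most
$c\,r^{2s}d_j^{-n-2s}r^{-\Nd/p}T\le cE_j$.

If $w\in B_{\rho_j}\setminus B_r(v_0)$, then $B_{\rho_j}\cap B_r(w)$ has measure at least
$2^{-n}|B_r|$, and its points $w'$ satisfy $r+|w'-v_0|\le3|w-v_0|$. So Fubini's theorem gives
\[
r^{2s}\int_{B_{\rho_j}\setminus B_r(v_0)}\frac{u(t,x,w)}{|w-v_0|^{n+2s}}\dd w
\le c\int_{B_{\rho_j}}\frac{r^{2s}}{(r+|w'-v_0|)^{n+2s}}\,
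\|u(t,x,\cdot)\|_{\uL^1(B_r(w'))}\dd w' .
\]
For each $w'$, the last factor has $\uL^2(U_r(z_0))$-norm at most $A_j$. The weight in front
of it has integral $c(n,s)$ over $\R^n$. By Minkowski's inequality, this part of the tail has
norm at most $cA_j$, and~\eqref{data} is proved.

\medskip
{\it Step 2 - The recurrence.} Let $\lambda$ be given by Proposition~\ref{prop:step} for our
$\mu$ and for $\theta:=1/(2c_1)$, and define
\[
k_{j+1}:=k_j+\lambda c_1(A_j+E_j).
\]
That proposition, applied to $f-k_j$, and~\eqref{data} give
\begin{equation}\label{slice}
\|(f(t)-k_{j+1})_+\|_{\uL^2(D_{r_{j+1}}(z))}\le\tfrac12(A_j+E_j)
\qquad\text{for all }z=(t,x,v)\in Q_{\rho_{j+1}} .
\end{equation}
Now let $z_0\in Q_{\rho_{j+2}}$ and $w\in B_{\rho_{j+1}}$. The section at time $t$ of
$U_{r_{j+1}}(z_0)\times B_{r_{j+1}}(w)$ is $D_{r_{j+1}}(z)$, where
$z=(t,x_0+(t-t_0)v_0,w)$, and $z\in Q_{\rho_{j+1}}$ by~\eqref{incl}. Squaring~\eqref{slice}
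and averaging in $t$, we obtain
\begin{equation}\label{rec}
A_{j+1}\le\tfrac12(A_j+E_j).
\end{equation}

\medskip
{\it Step 3 - Conclusion.} By~\eqref{rec}, $\sum_jA_j\le2A_0+\sum_jE_j\le2A_0+2E_0$. Hence
\[
k_\infty:=\lim_{j\to\infty}k_j\le4\lambda c_1(A_0+E_0),
\]
which is bounded by the right-hand side of~\eqref{general}. Fix $t\in(-\rho^{2s},0]$.
By~\eqref{slice}, the averages of $(f(t)-k_\infty)_+^2$ over $D_{r_j}(t,x,v)$ tend to zero,
uniformly for $(x,v)\in D_\rho$. These averages are convolutions with an approximate
identity, so they also converge to $(f(t)-k_\infty)_+^2$ in $L^1(D_\rho)$. Thus
$f\le k_\infty$ almost everywhere in $Q_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
By~\eqref{scaling} we may assume $z_0=0$ and $r=1$. We apply~\eqref{general} with $\rho=1/2$,
$R=1$ and $\eps=\eps_0\delta^{1/\alpha}$, where $\eps_0\le(s/64)^{1/s}$ is fixed so small
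that $2^{n+2s}C\eps_0^\alpha\le1$. This is~\eqref{main}, with $\beta=\Ns/(2\alpha)$.
\end{proof}

\section{The strong Harnack inequality}\label{sec:harnack}

We use the weak Harnack inequality~\cite[Theorem~1.6]{IS20}, whose assumptions on the kernel
follow from~\eqref{kernel}. It provides $r_0\in(0,1/2)$ and $R_1>1$, depending on $n$ and
$s$, and $\gamma\in(0,1)$ and $c$, depending also on $\Lambda$, such that every globally
nonnegative supersolution to~\eqref{eq} with $h=0$ in
$(-1,0]\times B_{R_1^{1+2s}}\times B_{R_1}$ satisfies
\begin{equation}\label{weak}
\|f\|_{L^\gamma(Q_{2r_0}(z_-))}\le c\essinf_{Q_{2r_0}}f\le c\essinf_{Q_{r_0}}f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Let $\bar R:=2R_1$, and let $0\le\chi\le1$ in $C_c^\infty(B_{\bar R})$ equal one on
$B_{R_1}$. For small $\ell>0$, the function $\chi(v)f(t-\ell,x,v)$ is a supersolution in the
cylinder above, by~\eqref{disjoint}. It lies in $C_tL^2_{x,v}\cap L^2_{t,x}H^s(\R^n)$, with
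transport derivative in $L^2_{t,x}H^{-s}(\R^n)$, so it belongs to the class used
in~\cite{IS20}. Letting $\ell\to0$, we see that the outer inequality in~\eqref{weak} holds
for $f$. After rescaling $Q_{2r_0}(z_-)$ to $Q_1$, it is therefore enough to show that
\begin{equation}\label{lowpower}
\esssup_{Q_{1/2}}f\le CJ,\qquad J:=\|f\|_{L^\gamma(Q_1)}+\|\tail(f;B_{1/2})\|_{\uL^p(U_1)},
\end{equation}
where $C\equiv C(n,s,\Lambda,p)$ and we may assume $J<\infty$.

Let $F(\rho):=\esssup_{Q_\rho}f$, which is finite for $\rho<1$. We use~\eqref{general} with
$\eps=(sd/32)^{1/s}$, the bound
$\|f\|_{L^2(Q_R)}\le F(R)^{1-\gamma/2}\|f\|_{L^\gamma(Q_1)}^{\gamma/2}$ and Young's
inequality. For some $m\equiv m(n,s,\gamma)>0$ this gives
\[
F(\rho)\le\tfrac12F(R)+C(R-\rho)^{-m}J\qquad\text{for }1/2\le\rho<R\le3/4 .
\]
Iterating along the radii $(3-\kappa^i)/4$, $i\ge0$, where $\kappa^m=3/4$, we get
$F(1/2)\le CJ\sum_i(2/3)^i$, which is~\eqref{lowpower}.
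\end{proof}

\section{Optimality of the range of $p$}\label{sec:sharp}

We recall from~\cite[Proposition~2.1]{IS20} that the function $\mathcal P$ with Fourier
transform $\exp(-\int_0^1|\eta+\ell\xi|^{2s}\dd\ell)$ is a smooth probability density on
$\R^{2n}$. Moreover, if
$P_\sigma(x,v):=\sigma^{-n-n/s}\mathcal P(\sigma^{-1-1/(2s)}x,\sigma^{-1/(2s)}v)$ and
$G\in C_c^\infty(\R^{1+2n})$, then
\begin{equation}\label{duhamel}
g(t,x,v):=\int_0^\infty\!\!\iint P_\sigma(x-y-\sigma w,v-w)\,G(t-\sigma,y,w)\dd y\dd w\dd\sigma
\end{equation}
solves $Yg+(-\Delta_v)^sg=G$. In Fourier variables one sees that
$g\in C^\infty(\R;H^k(\R^{2n}))$ for every $k$. Note also that $\mathcal P(0)>0$, since
$\widehat{\mathcal P}>0$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Averaged norms increase with the exponent, so it suffices to treat
$p=\Nd/(2s)=1+n+n/(2s)$. Fix a nonzero $0\le\psi\in C_c^\infty(\{3<|v|<4\})$ and a function
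$0\le\omega\in C_c^\infty(B_3)$ equal to one on $B_2$. Then $b:=-\omega\,(-\Delta)^s\psi$ is
smooth, nonnegative, and bounded below by a positive constant on $B_1$.

Let $0\le a\in C_c^\infty((-1,0)\times B_1)$ with $\|a\|_{L^p}=1$. Let $g$ be given
by~\eqref{duhamel} with $G=a(t,x)b(v)$, and set
\[
f:=a(t,x)\psi(v)+g\ge0 .
\]
For $|v|<2$ we have $Y(a\psi)=0$ and $(-\Delta_v)^s(a\psi)=-ab$. Hence $f$ is a smooth weak
solution in $(-2,1/2)\times B_2\times B_2$. By Young's convolution inequality,
$\|g(t)\|_{L^p(\R^{2n})}\le c$ for all $t$. Since $p>2$ and
$\tail(f;B_{1/2})\le c\,a+c\|g(t,x,\cdot)\|_{L^p(\R^n)}$, it follows that
\[
\|f\|_{\uL^2(Q_1)}+\|\tail(f;B_{1/2})\|_{\uL^p(U_1)}\le c,
\]
with $c$ independent of $a$.

On the other hand, there is $\kappa\in(0,1)$ such that
$P_\sigma(-y-\sigma w,-w)\ge\kappa\,\sigma^{-n-n/s}$ whenever
$|y|<\kappa\sigma^{1+1/(2s)}$ and $|w|<\kappa\sigma^{1/(2s)}$. Integrating in $w$, we get
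\[
f(0)=g(0)\ge\frac1c\int_0^1\!\!\int_{B_1}a(-\sigma,y)\,W(\sigma,y)\dd y\dd\sigma,
\qquad W(\sigma,y):=\sigma^{1-p}\,\mathbf 1_{\{|y|<\kappa\sigma^{1+1/(2s)}\}} .
\]
With $p'=p/(p-1)$ we have $\iint W^{p'}=c\int_0^1\sigma^{-p}\sigma^{p-1}\dd\sigma=\infty$. By
duality, the supremum of $f(0)$ over all admissible $a$ is infinite. Any sequence $a_m$ along
which $f(0)\to\infty$ gives the required solutions.
\end{proof}

\end{document}
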